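\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Cache-Oblivious Breadth-First Search in Planar Graphs\\ within the Sorting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study breadth-first search in planar graphs that do not fit in the cache. An algorithm is \emph{cache-oblivious} if it does not know the cache size $M$ or the block size $B$. When these are known, an $N$-vertex planar graph can be searched with $O(\Sort(N))$ block transfers, the cost of sorting $N$ items. Whether this is possible obliviously has remained open. We give a deterministic cache-oblivious algorithm that attains this bound for embedded undirected planar graphs, under the standard assumption $M\ge B^2$. For breadth-first search this improves on the $O(N/B^{1/2-\epsilon}+(N/B)\log N)$ bound of Jampala and Zeh (\emph{ICALP 2005}), and it matches the lower bound for list ranking whenever $\Sort(N)\le N$. As a consequence, planar separators of size $O(\sqrt N)$ can be found cache-obliviously within the same bound.
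\end{abstract}

\section{Introduction}

Breadth-first search (BFS) takes linear time, but its usual implementation may move to a new part of memory at every vertex. On large graphs these moves dominate the cost. The model of Aggarwal and Vitter~\cite{AV} captures this by counting the blocks of $B$ words that are transferred between memory and a cache of $M$ words. A \emph{cache-oblivious} algorithm~\cite{FLPR} is analyzed in this model but is told neither $M$ nor $B$, so its guarantee holds at all levels of a memory hierarchy at once. When $M\ge B^2$, sorting $N$ items takes $O(\Sort(N))$ transfers even obliviously, where
\[
\Sort(N)=\lceil N/B\rceil\cdot\lceil\log_M N\rceil .
\]
This is the natural target for BFS. Searching a path already amounts to ranking a list, which needs $\Omega(\min\{N,\Sort(N)\})$ transfers when records are indivisible~\cite{CGG}.

For planar graphs the target has long been met by algorithms that know $B$. Arge, Brodal and Toma~\cite{ABT} reduced planar shortest paths to cutting the graph into pieces of about $B^2$ vertices with small boundaries. Maheshwari and Zeh~\cite{MZ} showed how to find such pieces with $O(\Sort(N))$ transfers, given a cache slightly larger than $B^2$. The size of the pieces is critical. Smaller pieces leave too many boundary vertices, while larger ones may not fit in the cache.

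Without knowledge of $B$, much less was achieved. The algorithm of Brodal et al.~\cite{BFMZ} for general undirected graphs uses $O(N/\sqrt B+(N/B)\log N)$ transfers on planar inputs. Jampala and Zeh~\cite{JZ} obtained $O(N/B^{1/2-\epsilon}+(N/B)\log N)$ transfers for planar graphs with arbitrary nonnegative lengths. The polynomial loss in $B$ can be exchanged for a polylogarithmic loss in $N$ by simulating a parallel algorithm~\cite{KS,CGG}. This leaves the question of whether planar BFS can be done cache-obliviously with no loss at all.

\subsection{Our Contribution}

We show that it can. A \emph{plane graph} is given by its edges together with their cyclic order around each vertex.

\begin{thm}\label{thm:main}
There is a deterministic cache-oblivious algorithm that, given a simple undirected plane graph on $N$ vertices and a vertex $v_0$, computes all distances from $v_0$ and a BFS tree. It uses $O(N)$ space and, if $M\ge B^2$, makes $O(\Sort(N))$ block transfers.
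\end{thm}

The theorem assumes that the embedding is given, and it does not cover directed graphs or arbitrary lengths. We have not tried to optimize the constants, which are large.

\paragraph{Implications.}
BFS is the main step in the separator algorithm of Lipton and Tarjan~\cite{LT}. We obtain separators of size $O(\sqrt N)$ with $O(\Sort(N))$ transfers, as well as shortest paths for integer lengths of constant average (Section~\ref{sec:app}).

\paragraph{Techniques.}
We cut a piece of size $r$ into about $r^{0.001}$ smaller pieces and recurse. If each recursive call costs $O(\Sort(r))$, then the costs of the levels decrease geometrically. To cut a piece within this budget we merge its faces into connected clusters, split the contracted graph by separators, and break up the parts that remain too large. Contraction has been combined with separators before, for example in~\cite{MZ} and in the partition oracle of Levi and Ron~\cite{LR}. As in~\cite{KMS}, we balance boundary size and the number of holes along with size.

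Following Fakcharoenphol and Rao~\cite{FR}, we summarize a piece by the distances between its boundary vertices. The difficulty is to combine summaries without losing even a logarithmic factor. We do this by keeping all matrices in a compressed form of size $r^{1-\Omega(1)}$, so that logarithmic factors cost nothing. The compressed form records only the nonzero second differences, and is due to Tiskin~\cite{Tis} and Russo~\cite{Rus}. Abboud et al.~\cite{AGMW} showed that distances in unweighted planar graphs can be compressed in this way.

For Monge matrices, min-plus products can be computed in compressed form by a recursion that merges rows differing by a constant~\cite{Tis,GGK}. We borrow this merging step. A product does not suffice here, since a shortest path may cross between two pieces many times, and our matrices need not be Monge. Instead we glue the pieces together one vertex at a time, in a recursive version of the Floyd--Warshall algorithm. Its correctness is purely algebraic. Planarity serves to show that every intermediate matrix has a small compressed form (Lemma~\ref{lem:core}).

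\subsection{Other Related Work}

Arge et al.~\cite{ABD} gave optimal cache-oblivious algorithms for lists and trees, which we use throughout. Haverkort~\cite{Hav} studied I/O-optimal algorithms for grid graphs. Eisenstat and Klein~\cite{EK} exploited unit lengths to solve multiple-source shortest paths in linear time, and inequality~\eqref{eq:col} below is a form of the counting argument behind such algorithms. A recent preprint~\cite{EM} announces near-optimal external-memory bounds for BFS and related problems. We have seen only excerpts of it and do not rely on it. To our knowledge it does not attain the sorting bound cache-obliviously.

\section{Preliminaries}\label{sec:pre}

A word has $O(\log N)$ bits, and the cache uses optimal replacement. We assume that $M\ge B^2$ and that $M$ exceeds a suitable constant. A computation confined to a contiguous area of $n\le M/2$ words costs $O(1+n/B)$ transfers.

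\begin{fct}[\cite{FLPR,ABD,CGG}]\label{fct:prim}
On inputs of size $n$, the following can be done deterministically and cache-obliviously with $O(n)$ space and $O(\Sort(n))$ transfers: sorting; ranking disjoint linear or cyclic lists; rooting trees and computing their Euler tours; evaluating a bottom-up or top-down recurrence on a tree of bounded degree; and finding the components and a spanning forest of a planar graph.
\end{fct}

The last task is solved by Bor\r{u}vka rounds built from the others. Once parallel edges are removed, the sizes of the rounds decrease geometrically.

\begin{prop}[Gazit and Miller~\cite{GM}]\label{prop:gm}
Consider a $2$-connected plane graph with $n$ edges and face sizes $k_1,k_2,\dots$. Let its faces have nonnegative weights of total $W$, none exceeding $2W/3$. Then there is a simple cycle with $O\big((\sum_i k_i^2)^{1/2}\big)$ edges that has weight at most $2W/3$ on each side. It can be found in time $O(n\log n)$.
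\end{prop}

We also use a standard way of partitioning trees (cf.~\cite{Fre}).

\begin{lem}\label{lem:tree}
Let $\tau>0$. A tree with $n$ vertices, maximum degree $3$ and nonnegative vertex weights of total $W$ can be partitioned, with $O(\Sort(n))$ transfers, into $O(1+W/\tau)$ connected sets, each of which is a single vertex or has weight at most $3\tau$.
\end{lem}
\begin{proof}
Make every vertex heavier than $\tau$ a singleton. At most $1+2W/\tau$ subtrees remain. Root each of them at a leaf, and proceed bottom-up, cutting off a set whenever its accumulated weight reaches $\tau$.
\end{proof}

A walk in a plane graph is \emph{facial} if it is a contiguous part of a boundary walk of a face, going around it at most once. The Jordan curve theorem gives the following.

\begin{fct}\label{fct:cross}
If $x_1,\dots,x_k$ is a facial walk and $i<j<i'<j'$, then every path from $x_i$ to $x_{i'}$ meets every path from $x_j$ to $x_{j'}$.
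\end{fct}

\paragraph{Triangulating the input.}
We may assume that the input is connected and that $N\ge3$. Let $\delta(v)$ denote the distance from $v_0$ to $v$. We triangulate each face, with boundary walk $u_1,\dots,u_k$, starting from the index pair $(1,k)$. For a pair $(i,j)$ with $j-i\ge2$ we let $h=\lfloor(i+j)/2\rfloor$, create the triangle $u_iu_hu_j$, and continue with $(i,h)$ and $(h,j)$. A new edge $e=u_iu_j$ gets length $\ell(e)=j-i$, and original edges have length $1$. Distances are unchanged. Loops and parallel edges may arise and are allowed. Finally, we double one original edge at $v_0$ and leave the resulting two-sided face untriangulated. All of this takes $O(\Sort(N))$ transfers.

Fix $\eta=0.001$. The \emph{mass} of an edge is $\mu(e)=\ell(e)^{1-\eta}$, and the mass of a triangle is the total mass of its three sides. In a face of size $k$ there are at most $2^j\le k$ triangles at depth $j$, and their sides have length at most $2k/2^j$. Their total mass, summed over $j$, is $O(k)$. Hence all triangles together have mass $O(N)$.

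\begin{defn}
A \emph{piece} $P$ is a set of triangles that induces a connected subgraph $P^*$ of the dual graph. Gluing the triangles of $P$ along their common sides gives a sphere with $h(P)$ holes. We let $G(P)$ be the plane graph formed by the vertices and edges of this surface, and we let $\partial P$ be the union of the disjoint cycles bounding the holes.
\end{defn}

A vertex of the input may have several copies in $G(P)$, and each copy inherits its value of $\delta$. Because of the two-sided face, $v_0$ is never an interior vertex of a piece. Considering the last entry of a shortest path into the interior of $P$, we get
\begin{equation}\label{eq:entry}
\delta(v)=\min_{x\in\partial P}\big(\delta(x)+\dist_{G(P)}(x,v)\big)\qquad\text{for every vertex $v$ of $G(P)$.}
\end{equation}

\begin{defn}
For $r\ge1$, the \emph{cost} of an edge is $c_r(e)=\mu(e)/\sqrt{\max\{\mu(e),r^{0.8}\}}$. We call $P$ an \emph{$r$-piece} if $\|P\|_r\le r$, where
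\[
\|P\|_r=\mu(P)+r^{0.495}\,c_r(\partial P)+r^{0.995}\,h(P).
\]
Here $\mu(P)$ is summed over triangles and $c_r(\partial P)$ over edges.
\end{defn}

The quantity $\|P\|_r$ is nondecreasing in $r$. An $r$-piece has at most $r$ triangles, at most $r^{0.005}$ holes, and boundary cost at most $r^{0.505}$. The set $P_0$ of all triangles is a piece, since the doubled edge is not a loop and so its dual is not a bridge. It is an $R$-piece for some $R=O(N)$.

\section{A Partitioning Algorithm}\label{sec:part}

In this section and in Section~\ref{sec:glue}, $P$ is an $r$-piece and $r$ is at least a sufficiently large constant $r_0$.

We distribute $\|P\|_r$ among the triangles as a weight $w$.\footnote{Masses, costs and weights only guide the partition. We treat them as exact reals. Rounding them to $O(\log N)$ bits changes every sum below by less than $1$, which the inequalities absorb.} A triangle receives its own mass, and $r^{0.495}c_r(e)$ for each of its sides $e$ on $\partial P$. Every hole gives $r^{0.995}$ to one triangle that has a side on it.

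The \emph{block tree} of a connected graph has a node for every vertex and every block, with each vertex joined to the blocks containing it. Only vertex nodes carry weight. A \emph{centroid} is a node whose removal leaves no component with more than half the total weight.

\begin{alg}[Partitioning an $r$-piece]\label{alg:part}
Let $\tau=r^{1-\eta}/4$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:tree} with threshold $r^{0.8}$ to a spanning tree of $P^*$. Contract the resulting \emph{clusters} to get a simple planar graph $\Gamma$ on $O(r^{0.2})$ vertices, adding up weights within clusters and costs of parallel edges.
\item Start with the single part $V(\Gamma)$. While some unmarked part $U$ has weight greater than $3\tau$, find a centroid of the block tree of $\Gamma[U]$.
\begin{enumerate}
\item Suppose it is a vertex $v$. If a component of $\Gamma[U]-v$ has weight at least $\tau$, split it off from $U$. Otherwise mark $U$ and call $v$ its \emph{hub}.
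\item If it is a block consisting of one edge, split $U$ at that edge.
\item Suppose it is a $2$-connected block $\beta$. Add to each vertex of $\beta$ the weight of the portion of $U$ hanging from it. In the dual of $\beta$, subdivide each edge of cost $c$ into $\lceil c/r^{0.3}\rceil+1$ edges. Split $U$ along the cycle given by Proposition~\ref{prop:gm}.
\end{enumerate}
\item For each marked part $U$ with hub $v$, take a spanning tree of the cluster $v$. Attach each component of $\Gamma[U]-v$ to it as a single leaf, by one edge of $P^*$. Break $U$ by applying Lemma~\ref{lem:tree} with threshold $\tau$ to this tree.
\item Output the resulting sets of triangles $P_1,\dots,P_m$ and the numbers $r_j=w(P_j)+r^{0.997}$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:part}
Algorithm~\ref{alg:part} uses $O(r)$ space and $O(\Sort(r)+r^{0.4})$ transfers. Let $Z$ be the set of edges between different sets $P_j$. Then:
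\begin{enumerate}
\item $m=O(r^\eta)$, $c_r(Z)=O(r^{0.501})$ and $\sum_j r_j\le r+r^{1-\eta}$.
\item Each $P_j$ is a single triangle, or is an $r_j$-piece with $r_j\le r^{1-\eta}$.
\end{enumerate}
\end{thm}
\begin{proof}
Every split in Step~2 produces two connected parts, each of weight at least $\tau$. In case~(c) they are connected because a simple cycle of the dual is a minimal cut of $\beta$. There are thus $O(r^\eta)$ splits and marked parts. The trees of Step~3 have maximum degree $3$, and the attached leaves weigh less than $\tau$. So $m=O(r^\eta)$, and every $P_j$ is a piece that is a single triangle or weighs at most $3\tau$. The bounds on $r_j$ and on $\sum_j r_j$ follow.

For a cluster $v$, let $\gamma(v)$ be the total cost of the sides of its triangles. We claim that $\gamma(v)^2\le3\mu(v)$. If $\mu(v)\le3r^{0.8}$, this follows from $c_r(e)\le\mu(e)/r^{0.4}$. Otherwise $v$ is a single triangle, and it follows from $c_r(e)\le\sqrt{\mu(e)}$. Hence $\sum_v\gamma(v)^2\le3r$.

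A split in case (a) or (b) cuts only sides of the triangles of one cluster, and so does the breaking of a marked part. Each of these therefore costs at most $\sqrt{3r}$. In case~(c), the face corresponding to $v$ has size $k_v\le\gamma(v)/r^{0.3}+2\deg_\Gamma(v)$. Thus $(\sum_v k_v^2)^{1/2}=O(r^{0.2})$, and the split costs at most $r^{0.3}\cdot O(r^{0.2})=O(\sqrt r)$. In total $c_r(Z)=O(r^{0.501})$.

Each piece other than $P_j$ is connected, and so lies within a single hole of $P_j$. Hence fewer than $m$ holes of $P_j$ have an edge in $Z$. Any other hole of $P_j$ is a hole of $P$ that gave its weight to a triangle of $P_j$. It follows that
\[
\|P_j\|_r\le w(P_j)+r^{0.495}c_r(Z)+r^{0.995}m=w(P_j)+O(r^{0.996})\le r_j .
\]
Unless $P_j$ is a single triangle we have $r_j\le r$, so $\|P_j\|_{r_j}\le r_j$.

Steps 1, 3 and 4 use only Fact~\ref{fct:prim} and Lemma~\ref{lem:tree}. In Step~2 the subdivided graph has size at most $\sum_v k_v=O(r^{0.3})$, by the Cauchy--Schwarz inequality. This step therefore takes $O(r^{0.301}\log r)$ time, and we charge $O(1)$ transfers for each of its operations.
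\end{proof}

\section{Matrices with Small Cores}

For a matrix $A$ let
\[
\Delta A[i,j]=A[i+1,j+1]-A[i+1,j]-A[i,j+1]+A[i,j],
\]
and let $\core(A)$ be the number of nonzero entries of $\Delta A$. We always store $A$ by its first row, its first column and these nonzero entries. The \emph{size} of $A$ is $\core(A)$ plus the numbers of rows and columns.

Sums, differences and transposes take $O(1)$ sorts and scans in this form, and so does the extraction of a row, by prefix sums. The same holds for two further operations, which apply to columns as well.
\begin{itemize}
\item \emph{Selecting} a monotone sequence of rows, possibly with repetitions. Each entry of $\Delta A$ contributes to at most one new second difference, so the core does not grow.
\item \emph{Stacking} two matrices. The new core is at most the sum of the two cores plus the number of columns.
\end{itemize}
Adding a constant to a row or column leaves $\Delta A$ unchanged. Entrywise minima require more work.

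\begin{lem}\label{lem:min}
If $A$, $A'$ and $\min(A,A')$ have size at most $\sigma$, then $\min(A,A')$ can be computed in $O(\sigma\log\sigma)$ space by $O(\log\sigma)$ sorts and scans of $O(\sigma)$ items.
\end{lem}
\begin{proof}
Let $E=A-A'$. It suffices to compute $E^-=\min(E,0)$, and both $E$ and $E^-$ have size $O(\sigma)$. The first row and column of $E^-$ are immediate.

Form a balanced binary tree of column intervals $K=[l,h]$, in which siblings share their middle column and leaves have $h=l+1$. The \emph{profile} of $K$ in row $i$ consists of $E[i,h]$ and of the minimum and maximum of row $i$ on $K$, each taken relative to $E[i,l]$. Call $(i,K)$ an \emph{event} if $\Delta E[i,j]\neq0$ for some $l\le j<h$. The profile of $K$ changes from row $i$ to row $i+1$ only at events. We store it for the first row and after each event. These lists have total length $O(\sigma)$ on each level, and are computed bottom-up by merging.

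If $(i,K)$ is not an event, then on $K$ row $i+1$ equals row $i$ plus a constant $z$. So for $j\in K$,
\[
E^-[i+1,j]-E^-[i,j]=\psi(E[i,j]),\qquad\text{where }\psi(x)=\min(x+z,0)-\min(x,0).
\]
The function $\psi$ is monotone. Hence $\Delta E^-[i,j]\ne0$ for some $l\le j<h$ if and only if $\psi$ takes different values at the minimum and the maximum of row $i$ on $K$. Call $(i,K)$ \emph{live} if this happens or if it is an event.

Each level has at most $\core(E)+\core(E^-)$ live pairs, and the parent of a live pair is live. We start with all pairs at the root and descend level by level, generating only the children of live pairs. A pair carries $E[i,l]$ and $E[i+1,l]$. These values and the profiles, which we fetch by sorting, determine whether it is live and which values its children carry. The live pairs at the leaves give all nonzero entries of $\Delta E^-$.
\end{proof}

We next bound the cores of the two kinds of matrices that will arise. Let $H$ be an undirected plane graph with nonnegative integer lengths. Let $\Lambda$ be an integer greater than all its finite distances, and let $d=\min(\dist_H,\Lambda)$. For vertex sequences $X$ and $Y$ we write $d[X,Y]$ for the corresponding matrix.

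\begin{defn}
Let $Q\ge1$. A walk is \emph{$Q$-light} if it has at most $Q$ edges and, apart from at most $\sqrt Q$ \emph{exceptional} edges, their total length is at most $Q$. For any walk $Y$ we let $\lambda(Y)=\sum_{e\in Y}\min\{\ell(e),Q\}$.
\end{defn}

\begin{lem}\label{lem:core}
Let $X$ and $X'$ be $Q$-light facial walks in $H$, let $Y$ be any walk, and let $F(x,x')=\min_{y\in Y}\big(d(x,y)+d(y,x')\big)$. Then
\[
\core(d[X,Y])\le4\lambda(Y)\qquad\text{and}\qquad\core(F[X,X'])\le24\lambda(Y).
\]
\end{lem}
\begin{proof}
If $X$ lies outside the component of $Y$, both cores are zero. If $X'$ does, the second is zero. We may therefore work in one component. Write $X=(x_1,x_2,\dots)$ and $A=d[X,Y]$, and index the columns of $\Delta A$ by the edges of $Y$. We use twice that the total variation of an integer sequence is the sum, over all $\theta\in\mathbb Z+\frac12$, of the number of times it crosses $\theta$.

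Fix an edge $e=yy'$ of $Y$ and let $g(z)=d(z,y)-d(z,y')$, so that $|g|\le\ell(e)$. Along a shortest path to $y$ the function $g$ does not increase, and along a shortest path to $y'$ it does not decrease. Thus the sets $\{g<\theta\}$ and $\{g>\theta\}$ are connected. By Fact~\ref{fct:cross}, $g$ crosses each $\theta$ at most twice along $X$. Therefore
\begin{equation}\label{eq:col}
\sum_i|\Delta A[i,e]|\le4\ell(e).
\end{equation}
Since $\Delta A$ is integral and has at most $Q$ rows, the first bound follows.

We now show that for every $i$,
\begin{equation}\label{eq:row}
\sum_j\big|\Delta(F[X,X'])[i,j]\big|\le2\sum_{e\in Y}|\Delta A[i,e]|.
\end{equation}
Let $u=x_i$ and $v=x_{i+1}$. Fix $\theta$, and suppose that $d(u,\cdot)-d(v,\cdot)$ crosses $\theta$ exactly $\kappa$ times along $Y$. It suffices to show that $F(u,\cdot)-F(v,\cdot)$ crosses $\theta$ at most $2\kappa$ times along $X'$. Define
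\[
p(y)=\min\{d(u,y),\,d(v,y)+\theta\},\qquad
p^*(z)=\min_{y\in Y}\big(p(y)+d(y,z)\big)=\min\{F(u,z),\,F(v,z)+\theta\}.
\]
Color $z$ red if $p^*(z)$ is an integer, that is, if $F(u,z)-F(v,z)<\theta$. Color it blue otherwise. Since $p$ is $1$-Lipschitz, $p^*=p$ on $Y$. Hence the color changes $\kappa$ times along $Y$. Moreover, there is a spanning forest of shortest paths realizing $p^*$ whose roots are exactly the vertices of $Y$. Its trees are monochromatic because lengths are integers.

Adding the monochromatic edges of $Y$ to this forest yields at most $\kappa+1$ disjoint, connected, monochromatic regions. List the regions visited by $X'$, omitting immediate repetitions. By Fact~\ref{fct:cross}, the list has no subsequence $a,b,a,b$ with $a\ne b$. It is thus a Davenport--Schinzel sequence of order $2$, and has length at most $2(\kappa+1)-1$. This proves~\eqref{eq:row}.

By the triangle inequality, $|\Delta A[i,e]|\le2\ell(x_ix_{i+1})$. Together with \eqref{eq:col} and~\eqref{eq:row}, this shows that the rows of $\Delta(F[X,X'])$ belonging to nonexceptional edges of $X$ contain at most $2\sum_{e\in Y}\min\{4\ell(e),2Q\}\le8\lambda(Y)$ nonzero entries. By symmetry, the same holds for the columns belonging to nonexceptional edges of $X'$. At most $Q$ positions remain, and the whole matrix has at most $8\sum_{e\in Y}\ell(e)$ nonzero entries. So the remaining positions also contribute at most $8\lambda(Y)$.
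\end{proof}

\section{A Gluing Algorithm}\label{sec:glue}

The \emph{summary} of a piece $P$ is the matrix of distances in $G(P)$ between the vertices of $\partial P$, listed hole by hole as closed walks. Let $P_1,\dots,P_m$ and $Z$ be as in Theorem~\ref{thm:part}.

\begin{thm}\label{thm:glue}
The summaries of $P,P_1,\dots,P_m$ have total size $O(r)$. Given those of $P_1,\dots,P_m$, one can compute the summary of $P$. Given also $\delta$ on $\partial P$, one can compute $\delta$ on every $\partial P_j$. Both tasks take $O(r)$ space and $O(\Sort(r)+r^{0.02})$ transfers.
\end{thm}

The rest of this section proves the theorem.

\paragraph{Seams and runs.}
The edges of $Z\cup\partial P$ form a bridgeless plane subgraph of $G(P)$ with $m+h(P)$ faces. Cut it into \emph{chains} at the vertices of degree at least $3$, cutting a component that is a cycle at an arbitrary vertex. By Euler's formula there are at most $3(m+h(P))$ chains. A chain either lies on $\partial P$ or separates two of the pieces, in which case we call it a \emph{seam}. Accordingly, it appears once or twice as a subwalk of the boundaries $\partial P_j$. We call these subwalks \emph{runs}. There are at most $\rho=\Theta(r^{0.005})$ runs, and they can be found using Fact~\ref{fct:prim}.

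The runs have total cost $c_r(\partial P)+2c_r(Z)\le2r^{0.505}$. Every edge of $P$ has $\mu(e)\le r$, and hence $\ell(e)\le r^{0.002}\mu(e)$. Set $Q=r^{0.91}$. At most $2r^{0.105}$ edges on the runs have mass greater than $r^{0.8}$, and the others have total length at most $2r^{0.907}$. Thus all runs, and all boundary cycles of the pieces $P_j$, are $Q$-light. Also $\min\{\mu(e),Q\}\le c_r(e)\sqrt Q$, so the sum $\lambda^*$ of $\lambda$ over all runs satisfies
\begin{equation}\label{eq:lambda}
\lambda^*\le r^{0.002}\cdot2r^{0.505}\cdot r^{0.455}=2r^{0.962}.
\end{equation}

Draw the graphs $G(P_j)$ disjointly on the sphere, with a thin strip along each seam. Let a seam have runs $a_0,\dots,a_q$ and $b_0,\dots,b_q$, where $a_i$ and $b_i$ are copies of the same vertex. Its \emph{link} $i$ is an edge $a_ib_i$ of length $0$, drawn across the strip. With any set of links present the graph is plane. A subwalk of a run is facial as long as none of its inner vertices has a link. With all links present, the distances are those of $G(P)$.

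We truncate distances at a fixed integer $\Lambda=N^{O(1)}$ that exceeds the total length of all sides of all triangles. Equivalently, in the identities below, a walk may also jump between any two vertices at cost $\Lambda$.

\paragraph{Adding an interval of links.}
We treat the seams one after another. For the current seam, let $H_t$ be the graph containing all links of earlier seams and links $0,\dots,t$ of this one, and let $d_t$ be its truncated metric. For $I=[s,t]$ define
\[
Y_I=(a_t,\dots,a_s,b_s,\dots,b_t),\qquad F_I(x,x')=\min_{y\in Y_I}\big(d_t(x,y)+d_t(y,x')\big).
\]
So $F_I(x,x')$ is the length of a shortest walk in $H_t$ from $x$ to $x'$ that meets $Y_I$. A walk that avoids $Y_J$ uses no link of $J$. Hence, for $I_1=[s,u]$ and $I_2=[u+1,t]$,
\begin{equation}\label{eq:ids}
d_t=\min(d_{s-1},F_I),\qquad F_I=\min(F_{I_1},F_{I_2}).
\end{equation}
Cutting a walk at its first visit to $Y_I$ gives, for $y\in Y_I$,
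\begin{equation}\label{eq:first}
d_t(x,y)=\min_{y'\in Y_I}\big(d_{s-1}(x,y')+d_t(y',y)\big).
\end{equation}
We denote concatenation of lists by juxtaposition.

\begin{alg}[$\textsc{Zip}(I,X,A)$]
The input is an interval $I=[s,t]$, a list $X$ and the matrix $A=d_{s-1}[XY_I,Y_I]$. The output is $F_I[X,X]$.
\begin{enumerate}
\item Split $X$ into maximal groups of consecutive entries whose rows in $A$ differ by constants. Let $\bar x$ be the first entry in the group of $x$, and write $A[x,\cdot]=A[\bar x,\cdot]+o(x)$. Let $\bar X$ be the list of first entries, and discard the other rows of $X$.
\item If $s=t$, let $f(x)=\min\{A[x,a_t],A[x,b_t]\}$, and let $F[x,x']=f(x)+f(x')$ for $x,x'\in\bar X$.
\item Otherwise halve $I$ into $I_1=[s,u]$ and $I_2=[u+1,t]$, let $X_1=\bar XY_{I_2}$, and compute
\begin{align*}
A_1&=A[X_1Y_{I_1},Y_{I_1}], & F_1&=\textsc{Zip}(I_1,X_1,A_1),\\
A_2&=\min\big(A[X_1,Y_{I_2}],\,F_1[X_1,Y_{I_2}]\big), & F_2&=\textsc{Zip}(I_2,\bar X,A_2),\\
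F&=\min\big(F_1[\bar X,\bar X],\,F_2\big).
\end{align*}
\item Return the matrix with entries $o(x)+F[\bar x,\bar x']+o(x')$ for $x,x'\in X$.
\end{enumerate}
\end{alg}

By~\eqref{eq:first} we have $F_I(x,\cdot)=F_I(\bar x,\cdot)+o(x)$, which justifies Steps 1 and~4. The same equation justifies Step~2. By~\eqref{eq:ids} and induction, $A_2=d_u[\bar XY_{I_2},Y_{I_2}]$ and $F=F_I[\bar X,\bar X]$. So \textsc{Zip} is correct.

\paragraph{Computing the summary.}
We maintain a list $L$ and the matrix $D$ of current distances on $L\times L$. Initially $L$ is the concatenation of all runs. Each seam is processed in two \emph{rounds}, first with $I=[0,0]$ and then with $I=[1,q]$. In a round we let $X$ be $L$ without the entries $Y_I$, and extract $A$ from $D$. We then set
\[
D\leftarrow\min\big(D[X,X],\,\textsc{Zip}(I,X,A)\big),\qquad L\leftarrow X .
\]
This is correct by~\eqref{eq:ids}. At the end, $L$ consists of the runs on $\partial P$.

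At all times $L$ is a concatenation of at most $\rho$ facial $Q$-light walks, and $|L|\le2\lambda^*$. By Lemma~\ref{lem:core} and the bound for stacking, $D$ has size $O(\rho\lambda^*)$. The same count bounds the size of each summary, so their total size is $O(m\rho\lambda^*)=O(r)$. The initial $D$ is assembled from the summaries of the $P_j$ and constant blocks by $O(\rho^2)$ selections and stackings. The summary of $P$ is obtained from the final $D$ in the same way.

\paragraph{Recovering the distances from the source.}
We save the input $(I,X,A)$ of every round and go through the rounds in reverse order. When we reach a round, $\delta$ is known on $X$. We claim that $\pi=\delta$ satisfies
\begin{equation}\label{eq:inv}
\delta(y)=\min_{x\in X}\big(\pi(x)+d_t(x,y)\big)\qquad\text{for all }y\in Y_I.
\end{equation}
No term is smaller than $\delta(y)$, because $\delta$ is $1$-Lipschitz with respect to $d_t$. For equality, take the path from $\partial P$ to $y$ given by~\eqref{eq:entry}, in the graph with all links. Its suffix after the last link from a later round, or the whole path if it has no such link, starts in $X$ and lies in $H_t$.

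The procedure $\textsc{Unzip}(I,X,A,\pi)$ computes $\delta$ on $Y_I$ from any $\pi$ that satisfies~\eqref{eq:inv}. It performs Step~1 of \textsc{Zip} and replaces $\pi(\bar x)$ by the minimum of $\pi(x)+o(x)$ over the group of $\bar x$. By~\eqref{eq:first}, condition~\eqref{eq:inv} now holds for $\bar X$. If $s=t$, it returns $\delta(a_t)=\delta(b_t)=\min_{x\in\bar X}(\pi(x)+f(x))$. Otherwise it computes $A_1$ and $A_2$ as in Step~3, using one call to \textsc{Zip}. It calls $\textsc{Unzip}(I_2,\bar X,A_2,\pi)$, extends $\pi$ to $Y_{I_2}$ by the values returned, and calls $\textsc{Unzip}(I_1,X_1,A_1,\pi)$.

Condition~\eqref{eq:inv} holds for the first recursive call because $I_2$ ends at $t$. For the second, no term is smaller than $\delta(y)$, since $d_u\ge d_t$ and $\delta$ is $1$-Lipschitz. Equality follows by cutting an optimal walk after its last link in $I_2$, if it has one.

\paragraph{The sizes of the matrices.}
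A call with $I=[0,0]$ does not recurse and is covered by the bound on the size of $D$. Consider a call with $s\ge1$, and let
\[
\lambda_I=\sum_{i\in I}\min\{\ell(a_{i-1}a_i),Q\}\ \ge\ |I| .
\]
The list $X$ is a concatenation of $\rho+O(\log r)=O(\rho)$ monotone subsequences of walks, since each level of the recursion adds at most two. Each of these walks is a run on $\partial P$, a run of a later seam, or one of $a_t,\dots,a_q$ and $b_t,\dots,b_q$. It is therefore $Q$-light, and facial in both $H_{s-1}$ and $H_t$. The two halves of $Y_I$ are facial in $H_{s-1}$.

The columns $Y_I$ of $A$ form a subsequence of the walk $a_t,\dots,a_{s-1},b_{s-1},\dots,b_t$ of $H_{s-1}$, whose value of $\lambda$ is $2\lambda_I$. The first bound of Lemma~\ref{lem:core} and the bound for stacking give $\core(A)=O(\rho\lambda_I)$. Consecutive groups in Step~1 are separated by a nonzero row of $\Delta A$, so $|\bar X|=O(\rho\lambda_I)$.

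Now apply the second bound of Lemma~\ref{lem:core} in $H_t$, with the walk $a_s,\dots,a_t$, to each of the $O(\rho^2)$ pairs of walks. This gives
\[
\core(F_I[\bar X,\bar X])=O(\rho^2\lambda_I+\rho|\bar X|)=O(\rho^2\lambda_I),
\]
and Step~4 does not increase the core. The same bounds apply to the inputs and outputs of the two recursive calls. We charge Steps 1 and~4 to the caller. Then a call performs $O(1)$ matrix operations, all of whose operands and results have size $O(\rho^2\lambda_I)$.

\paragraph{The number of transfers.}
By Lemma~\ref{lem:min}, a call and its descendants work in $\sigma_I=\Theta(\rho^2\lambda_I\log r)$ contiguous words of a stack. If $\sigma_I\le M/2$, together they cost $O(1+\sigma_I/B)$ transfers. Otherwise the call itself costs $O((\sigma_I/B)\log r)$ transfers, which also pays for its children of the first kind. The values $\lambda_I$ at each depth sum to at most $\lambda^*$, and there are $O(\log r)$ depths. \textsc{Unzip} calls \textsc{Zip} once per node, which costs one more factor of $\log r$.

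There are $O(\rho)$ rounds, and $O(\rho^2)$ further operations on matrices of size $O(\rho\lambda^*)$. By~\eqref{eq:lambda}, all matrix computations together use $O(r^{0.98})$ space and
\[
O\big((\rho^3\lambda^*/B+\rho^2)\log^4r\big)=O(r^{0.98}/B+r^{0.02})
\]
transfers. Adding $O(\Sort(r))$ for finding the runs proves Theorem~\ref{thm:glue}.\qed

\section{The Search Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define two recursive procedures. When $P$ is a single triangle or $r<r_0$, the piece has constant size and both work directly, the second by~\eqref{eq:entry}. Otherwise they proceed as follows.
\begin{itemize}
\item $\textsc{Summary}(P,r)$ runs Algorithm~\ref{alg:part}, calls $\textsc{Summary}(P_j,r_j)$ for every $j$, and glues the results by Theorem~\ref{thm:glue}.
\item $\textsc{Distances}(P,r)$ receives $\delta$ on $\partial P$ and returns $\delta$ at all corners of the triangles of $P$. It runs Algorithm~\ref{alg:part} and calls $\textsc{Summary}(P_j,r_j)$ for every $j$. It then computes $\delta$ on every $\partial P_j$ by Theorem~\ref{thm:glue} and calls $\textsc{Distances}(P_j,r_j)$.
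\end{itemize}
We call $\textsc{Distances}(P_0,R)$, where $\delta$ equals $0$ and $1$ on the two boundary vertices. Correctness follows from Theorems \ref{thm:part} and~\ref{thm:glue}. With $O(1)$ further sorts, each vertex $v\ne v_0$ selects as its parent a neighbor in the input graph at distance $\delta(v)-1$.

Each call copies its input to the top of a stack. A call with parameter $r$, including its descendants, then uses $O(r)$ contiguous words. So there is a constant $\alpha>0$ such that every call with $r\le\alpha M$ costs $O(1+r/B)$ transfers in total. We say that these calls, and calls on single triangles, are \emph{small}. If the first call is small we are done. In a call that is not small we have $B=O(\sqrt r)$, so its own cost is
\[
O(\Sort(r)+r^{0.4})=O\big((r/B)\log_Mr\big).
\]
This also covers the $O(m+r/B)$ transfers of its small children.

Algorithm~\ref{alg:part} is deterministic, so all calls follow one tree of pieces. The parameters of the children of a node with parameter $r$ sum to at most $r(1+r^{-\eta})$. Going up a path of the tree, the parameters of internal nodes grow doubly exponentially from at least $r_0$. The product of the factors $1+r^{-\eta}$ along any path is therefore $O(1)$, and the parameters at any one depth sum to $O(R)$.

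An internal node at depth $j$ has parameter at most $R^{(1-\eta)^j}$. It is handled once by \textsc{Distances} and $j$ times by \textsc{Summary}. The total number of transfers is thus
\[
\sum_{j\ge0}(j+1)\cdot O\big((R/B)(1-\eta)^j\log_MR\big)=O(\Sort(N)).
\]
The algorithm refers to neither $M$ nor $B$.
\end{proof}

\section{Applications}\label{sec:app}

Subdividing edges gives the following consequence of Theorem~\ref{thm:main}.

\begin{cor}
In an undirected plane graph with positive integer lengths of total $W$, the distances from a given vertex can be computed cache-obliviously with $O(\Sort(N+W))$ transfers.
\end{cor}

For separators we follow Lipton and Tarjan~\cite{LT}. A cache-aware version of this reduction appears in~\cite{HMZ}.

\begin{cor}
In a simple plane graph on $N$ vertices, a set of $O(\sqrt N)$ vertices whose removal leaves no component with more than $N/2$ vertices can be found cache-obliviously with $O(\Sort(N))$ transfers.
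\end{cor}
\begin{proof}
It suffices to treat the largest component, so assume that the graph is connected and $N\ge3$. Triangulate it, give all edges length $1$, and compute a BFS tree $T$ of the underlying simple graph. Choose a level at or before the median level, and a level after it, both within distance $\lceil\sqrt N\rceil$ of it and with at most $\sqrt N$ vertices each. Empty levels are allowed.

The edges outside $T$ form a spanning tree $T^*$ of the dual. Assign each vertex to an incident triangle, and let the triangle $f$ be a centroid of $T^*$ for the resulting weights. Remove the two chosen levels, and the vertices between them on the three paths of $T$ from the corners of $f$ to the root. This removes $O(\sqrt N)$ vertices.

A component before the first level or after the second has at most $N/2$ vertices. A component between them avoids the three paths, and hence the fundamental cycles of the sides of $f$. All triangles incident to it therefore lie in one component of $T^*-f$, so it too has at most $N/2$ vertices. Apart from the search, every step uses only Fact~\ref{fct:prim}.
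\end{proof}

\end{document}
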